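# Minimizing movements with nonlinear mobility are $L^1$ contractions and select the entropy solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolbeault, Nazaret and Savaré introduced transport distances with a concave mobility in order to solve evolution equations by minimizing movements. Their first example, which was formal, is a scalar conservation law. We prove that on the flat torus, in every dimension, their scheme converges strongly to the unique entropy solution. The result allows arbitrarily degenerate diffusion and non-Lipschitz mobilities such as $\rho^\alpha$. The proof rests on a new structural fact: each step of the scheme is an order-preserving $L^1$ contraction. As a consequence, every periodic scalar conservation law with $C^3$ flux can be solved by minimizing movements of a linear functional.

## 1. Introduction

Dolbeault, Nazaret and Savaré [DNS] replaced the density $\rho$ in the Benamou–Brenier formula by a concave mobility $m(\rho)$. The resulting distances $\mathcal W$ were designed to treat
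$$\partial_t\rho=\operatorname{div}\big(m(\rho)|\nabla\mathcal F'(\rho)|^{q-2}\nabla\mathcal F'(\rho)\big),\qquad q=\tfrac p{p-1},\tag{1}$$
by the minimizing movement scheme of De Giorgi and of [JKO]:
$$\mu_{n+1}\in\operatorname*{argmin}_\mu\ \frac{\mathcal W^p(\mu_n,\mu)}{p\tau^{p-1}}+\mathcal F(\mu).\tag{2}$$
Their first example is $\mathcal F=\int V\rho$ with $p=2$, which formally gives
$$\partial_t\rho=\operatorname{div}\big(m(\rho)\nabla V\big).\tag{3}$$

Solutions of (3) form shocks, and weak solutions are not unique. Does (2) converge, and to which solution?

The usual tools do not answer this. The energy gives no strong compactness. The dissipation $\int m(\rho)|\nabla V|^2$ is concave in $\rho$ and is not weakly lower semicontinuous. For $m=\rho(1-\rho)$, every indicator function is a stationary weak solution with zero dissipation, so the energy balance cannot select a solution.

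**Previous results.**

* The heat equation is identified as a gradient flow in [DNS]. Carrillo, Lisini, Savaré and Slepčev [CLSS] extend this to internal energies satisfying a generalized McCann condition. They also argue formally that potential energies are not geodesically semiconvex.
* With a regularizing energy, (2) yields weak solutions along subsequences; see Lisini, Matthes and Savaré [LMS]. For strictly convex internal energies, $L^1$-contractive semigroups have been constructed by PDE methods; see [FJ] and its references.
* Entropy selection is known in one dimension for other metrics. Otto [Ot] and Gigli–Otto [GO] treat Burgers' equation with a two-phase Wasserstein metric. Di Francesco–Matthes [DFM] treat a class of convection–diffusion equations with $W_2$.
* For (3) in one dimension, Fagioli–Tse [FT] obtain entropy solutions with an energy balance from particle systems; see also [DF]. Di Marino, Portinale and Radici [DPR] approximate (2) by particles at fixed $\tau$, and leave the limit $\tau\to0$ to future work.
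* Comparison and $L^1$ contraction are known for schemes built on Kantorovich costs and their entropic and unbalanced variants [AKY, JKT, LS]. The BV estimate for $W_2$ is in [DMSV].

I know of no earlier proof that (2) converges to the entropy solution of (3) for nonlinear $m$, even in one dimension. This paper proves it in every dimension, together with the contraction principle for general actions.

## 2. Setting and results

Let $X$ be a flat $d$-dimensional torus. We identify functions with measures. We write $\|\cdot\|$ for the total variation norm and $\mu=\rho+\mu^\perp$ for the Lebesgue decomposition.

Let $F$ be convex, lower semicontinuous and finite at $0$. Put $\bar F(s,y)=sF(y/s)$ for $s>0$, and $\bar F(0,y)=\lim_{s\downarrow0}\bar F(s,y)$. For a finite measure $A$, set
$$\int F(A)=\int\bar F(s,y)\,d\pi,$$
where $s$ and $y$ are the densities of Lebesgue measure and of $A$ with respect to any dominating measure $\pi$.

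**The action.** Let $I=(0,M)$ with $0<M\le\infty$, and let $\bar I$ be its closure in $\mathbb R$. Let $H:\bar I\times\mathbb R^d\to[0,\infty)$ be continuous, and positive on $I\times(\mathbb R^d\setminus\{0\})$. Assume that $H(r,z)$ is concave in $r$, and convex, even and $q$-homogeneous in $z$, with $1<q<\infty$. Put
$$L(r,w)=\sup_z\{w\cdot z-H(r,z)\}\quad(r\in\bar I),\qquad L=+\infty\text{ otherwise}.$$
The main example is $H=m(r)|z|^q/q$.

Let $Q=[0,\tau]\times X$ and $D=(\partial_t,\nabla)$. A *path* from $\mu_0$ to $\mu_1$ is a finite $\mathbb R^{1+d}$-valued measure $A=(\mu,\nu)$ on $Q$ such that
$$\int_QD\zeta\cdot dA=\int_X\zeta(\tau)\,d\mu_1-\int_X\zeta(0)\,d\mu_0\qquad\forall\zeta\in C^1(Q).\tag{4}$$
The infimum of $\int L(A)$ over paths is $\mathcal W^p(\mu_0,\mu_1)/(p\tau^{p-1})$. Up to rescaling time, this is the definition in [DNS], and in [LM] when $M<\infty$.

Paths preserve mass. Concavity gives $H\le C(1+r)|z|^q$, and hence
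$$\lambda\|\nu\|\le\int L(A)+C\lambda^q\tau\,(|X|+\|\mu_0\|)\qquad\forall\lambda>0.\tag{5}$$

**The energy.** Let $U$ be convex and continuous on $\bar I$, and $+\infty$ elsewhere. Let $V,W\in C(X)$ with $W$ even. Set
$$\mathcal F(\mu)=\int U(\mu)+\int V\,d\mu+\frac12\int W*\mu\,d\mu .$$
The *cost* of a path ending at $\mu_1$ is $\int L(A)+\mathcal F(\mu_1)$.

Starting measures will always have finite energy. By (5) and lower semicontinuity, a path of minimal cost from $\mu_0$ exists. Let $J_\tau\mu_0$ be the set of endpoints of such paths. The scheme (2) is $\mu_{n+1}\in J_\tau\mu_n$, and we put $\mu^\tau(t)=\mu_{\lfloor t/\tau\rfloor}$.

**Theorem 1 (contraction).** *Let $W=0$. For all $\mu_0,\tilde\mu_0$ and every $\tilde\mu_1\in J_\tau\tilde\mu_0$, there is $\mu_1\in J_\tau\mu_0$ with*
$$\|(\mu_1-\tilde\mu_1)_+\|\le\|(\mu_0-\tilde\mu_0)_+\|,\qquad\|\mu_1-\tilde\mu_1\|\le\|\mu_0-\tilde\mu_0\|.$$
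*The map $J_\tau$ is single-valued, and hence an order-preserving contraction, in each of these cases:*

1. *$U$ is strictly convex, and either $M<\infty$ or $U$ is superlinear.*
2. *$H=m(r)|z|^q/q$ with $m$ strictly concave, and either $M<\infty$ or $m(r)/r\to0$ at infinity.*

In these cases, if $V=0$, translation invariance shows that $J_\tau$ does not increase the BV seminorm.

For convergence we assume regularity in the interior of $I$.

**(R)** $H=0$ for $r\in\partial I$. The functions $H$ and $H_r$ are $C^2$ on $I\times\mathbb R^d$. The function $\kappa(r)=\sup_{|z|\le1}(|H_{rz}|+|H_{rzz}|)$ satisfies $\int_0^r\kappa\le C(1+r)$ on $I$. Finally, $U\in C^3(I)$ and $V,W\in C^2(X)$.

For $H=m(r)|z|^q/q$, the conditions on $H$ hold whenever $q\ge2$ and the concave function $m\in C(\bar I)\cap C^3(I)$ vanishes on $\partial I$. This includes $r^\alpha$ for $0<\alpha\le1$, and $r(1-r)$.

We consider two cases.

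* **(a)** $U=0$, with any $H$ satisfying (R). Put $a=0$.
* **(b)** $H=m(r)|z|^2/2$, and $a:=mU''$ is integrable on bounded subsets of $I$. The function $a$ may vanish on intervals.

In both cases the formal gradient flow is
$$\partial_tv=\operatorname{div}\big(a(v)\nabla v+f(t,x,v)\big),\qquad f(t,x,\xi)=H_z(\xi,\nabla V_t(x)),\tag{6}$$
where $V_t=V+W*v(t)$. Put $h=\operatorname{div}_xf$ and $\beta(\xi)=\int_0^\xi\sqrt a$.

An *entropy solution* [Kr, Ca, CP] is a bounded $\bar I$-valued function $v\in C([0,T];L^1)$ with $v(0)=\rho_0$ and $\nabla\beta(v)\in L^2$, such that for every convex $\eta\in C^2(\mathbb R)$,
$$\partial_t\eta(v)-\Delta\!\int_0^v\!\eta'a\,d\xi-\operatorname{div}\!\int_0^v\!\eta'f_\xi\,d\xi-\int_0^v\!\eta''h\,d\xi\le-\eta''(v)|\nabla\beta(v)|^2\tag{7}$$
in distributions. For $a=0$ this is Kruzhkov's notion.

**Theorem 2 (entropy selection).** *Assume (R), and (a) or (b). Let $\rho_0\in L^\infty(X;\bar I)$ and $T>0$. Start the scheme at $\rho_0$, with any choice of minimizers.*

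1. *If $W=0$, then (6) has a unique entropy solution $v$, and*
$$\lim_{\tau\to0}\ \sup_{0\le t\le T}\|\mu^\tau(t)-v(t)\|=0.\tag{8}$$
2. *For general $W$, every sequence $\tau\to0$ has a subsequence along which (8) holds for some entropy solution $v$.*
3. *In case (b), suppose that $m$ is Lipschitz, $V,W\in C^3$ and $\rho_0\in BV$. Then the entropy solution is unique and the whole family converges.*

This covers (3). It also covers $\partial_t\rho=\Delta\rho^\gamma+\operatorname{div}(\rho^\alpha\nabla V)$ for all $\gamma>0$ and $0<\alpha\le1$, with no geodesic convexity assumption.

The next result imposes no convexity on the flux. Its normalization can be arranged for any bounded solution by an affine change of unknown and a Galilean transformation.

**Corollary 3.** *Let $g\in C^3([0,1];\mathbb R^d)$ with $g(0)=g(1)=0$. Let $u:[0,T]\times X\to[0,1]$ be the Kruzhkov solution of $\partial_tu+\operatorname{div}g(u)=0$ with datum $u_0$. There are a circle $S$, and an action with $p=2$ and a smooth potential $V$ on $S\times X$, all independent of $u_0$, with the following property. The minimizing movements of $\int V\,d\mu$ from $\rho_0(x_0,x)=u_0(x)$ converge to $u(t,x)$ in $L^1(\{|x_0|\le1\}\times X)$, uniformly on $[0,T]$.*

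Finally, we treat the doubly nonlinear example of [DNS].

**Theorem 4.** *Assume (R), with $H=m(r)|z|^q/q$, $q\ge2$, $m,U\in C^\infty(I)$, $U''>0$ and $V=W=0$. Let $\Phi'=m^{1/(q-1)}U''$. For $\rho_0\in L^\infty(X;\bar I)$, (8) holds with $v$ the mild solution of $\partial_tv=\Delta_q\Phi(v)$.*

The mild solution is given by the Crandall–Liggett semigroup of the $L^1$ closure of $\Delta_q\Phi(\cdot)$, defined initially on smooth $I$-valued functions.

The convergence theorems are periodic. They do not cover $p>2$, or simultaneous drift and diffusion when $p\ne2$.

**Method.** An exchange lemma gives Theorem 1 and compares a step of the scheme with any smooth function. We integrate this comparison over a family of ordered graphs. We then take the graphs to be level sets of a regularized kinetic function. No BV or Sobolev estimate on the scheme is needed.

The exchange lemma is a continuum version of the exchange property of convex network flows [Mu]; the relevance of such properties to transport is shown in [LS]. Testing an $L^1$ contraction against smooth functions follows [Po, PS]. The level-set viewpoint is that of [Br], and the regularization adapts ideas of [Di, CP].

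## 3. The exchange lemma and Theorem 1

**Lemma 5.** *Let $Z$ be a finite $\mathbb R^{1+d}$-valued measure on $Q$, let $\theta_0,\theta_1$ be finite signed measures on $X$, and let $R\in L^1(Q)$. Suppose that*
$$\int D\zeta\cdot dZ=\int\zeta(\tau)\,d\theta_1-\int\zeta(0)\,d\theta_0+\int_Q\zeta R\qquad\forall\zeta\in C^1(Q).\tag{9}$$
*Then there are Borel functions $\sigma:Q\to[0,1]$ and $\sigma_1:X\to[0,1]$ such that*
$$\int\sigma D\zeta\cdot dZ=\int\zeta(\tau)\,\sigma_1\,d\theta_1\qquad\forall\zeta\in C^1(Q),\tag{10}$$
$$\int(1-\sigma_1)\,d\theta_1^+\le\|\theta_0^+\|+\|R\|_{L^1}.\tag{11}$$

*Proof.* The pairs $(\sigma,\sigma_1)$ with values in $[0,1]$ form a weak-$*$ compact convex subset of $L^\infty(|Z|)\times L^\infty(|\theta_1|)$. The function
$$B(\sigma,\sigma_1;\zeta)=\int\sigma_1\,d\theta_1^++\int\sigma D\zeta\cdot dZ-\int\zeta(\tau)\sigma_1\,d\theta_1$$
is affine and continuous in the pair, and affine in $\zeta$. By the minimax theorem [Fa], $\max\inf_\zeta B=\inf_\zeta\max B$.

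Fix $\zeta$ and $\varepsilon>0$, and write $\zeta_1=\zeta(\tau)$. Take $\chi\in C^1(\mathbb R;[0,1])$ with $0\le\chi'\le1$ and $|\chi(s)-\min(s_+,1)|\le\varepsilon$.

Choose $\sigma=\chi'(\zeta)$. Choose $\sigma_1=1_{\zeta_1<1}$ on the positive set of $\theta_1$, and $\sigma_1=1_{\zeta_1>0}$ on its negative set. Applying (9) to $\chi(\zeta)$ gives
$$B=\int\big[(1-\zeta_1)_++\chi(\zeta_1)\big]d\theta_1^++\int\big[(\zeta_1)_+-\chi(\zeta_1)\big]d\theta_1^--\int\chi(\zeta(0))\,d\theta_0+\int_Q\chi(\zeta)R.$$
The first bracket is at least $1-\varepsilon$ and the second at least $-\varepsilon$. Letting $\varepsilon\to0$ and using minimax, we find a single pair with
$$\inf_\zeta B\ge\|\theta_1^+\|-\|\theta_0^+\|-\|R\|_{L^1}.$$
An affine function bounded below on a vector space is constant. This gives (10), and $\zeta=0$ gives (11). ∎

*Proof of Theorem 1.* Take optimal paths $A$ from $\mu_0$ to some $\mu_1'$, and $\tilde A$ from $\tilde\mu_0$ to $\tilde\mu_1$. Apply Lemma 5 with
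$$Z=A-\tilde A,\qquad\theta_0=\mu_0-\tilde\mu_0,\qquad\theta_1=\mu_1'-\tilde\mu_1,\qquad R=0.$$
By (10), $(1-\sigma)A+\sigma\tilde A$ is a path from $\mu_0$ to $\mu_1:=\mu_1'-\sigma_1\theta_1$. Likewise, $\sigma A+(1-\sigma)\tilde A$ is a path from $\tilde\mu_0$ to $\tilde\mu_1+\sigma_1\theta_1$.

By pointwise convexity of $\bar L$ and $\bar U$, the sum of the two new costs is at most the sum of the old ones. Neither cost can decrease, so $\mu_1\in J_\tau\mu_0$.

Since $\mu_1-\tilde\mu_1=(1-\sigma_1)\theta_1$, the first inequality is (11). The second follows from conservation of mass and the identity $\|\theta\|=2\|\theta^+\|-\theta(X)$.

In case 1, minimizers are absolutely continuous, so they are unique by strict convexity.

In case 2, fluxes of finite action are absolutely continuous. Let $(r_i,w_i)$, $i=0,1$, be the Lebesgue densities of two optimal paths. At almost every point, $L$ is affine on the segment between them.

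If $r_0=r_1$, strict convexity in $w$ gives $w_0=w_1$. Otherwise the midpoint has density in $I$, so the supremum defining $L$ there is attained at some $z$. This $z$ is then optimal at both endpoints, and $H(\cdot,z)$ is affine between $r_0$ and $r_1$. Strict concavity forces $z=0$, so $w_0=w_1=0$. The fluxes therefore agree, and by (4) so do the endpoints. ∎

## 4. Comparing one step with a smooth function

In this section we assume (R) and $W=0$. We write $J^V_\tau$ to show the potential.

**Lemma 6.** *Let $\psi\in C^1(Q;I)$, and let $\phi\in C^2(Q)$ solve*
$$\partial_t\phi=H_r(\psi,\nabla\phi),\qquad\phi(\tau)=U'(\psi(\tau))+V.\tag{12}$$
*Put $R=\partial_t\psi-\operatorname{div}H_z(\psi,\nabla\phi)$. Then every $\mu_1\in J^V_\tau\mu_0$ satisfies*
$$\|(\mu_1-\psi(\tau))_+\|\le\|(\mu_0-\psi(0))_+\|+\|R\|_{L^1(Q)}.$$

*Proof.* Let $A=(\mu,\nu)$ be an optimal path ending at $\mu_1$, and let $\tilde A=(\psi,-H_z(\psi,\nabla\phi))$. Lemma 5 applies to
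$$Z=A-\tilde A,\qquad\theta_0=\mu_0-\psi(0),\qquad\theta_1=\mu_1-\psi(\tau).$$
By (11), it suffices to show that $\sigma_1\theta_1=0$.

At each point of $Q$ define, for $s\ge0$,
$$\ell_z(s,r,w)=\bar L(s,r,w)+z\cdot w+sH(\psi,z)+H_r(\psi,z)(r-s\psi).$$
We have $\ell_z\ge0$ for every $z$. For $s=1$ this follows from $L(r,w)+z\cdot w\ge-H(r,z)$ and concavity in $r$. The other cases follow by homogeneity and a limit. The function $\ell:=\ell_{\nabla\phi}$ is convex and vanishes at $s(1,\tilde A)$.

Similarly,
$$\hat U(r)=U(r)-U(\psi(\tau))-U'(\psi(\tau))(r-\psi(\tau))$$
is convex and nonnegative, and vanishes at $\psi(\tau)$.

Use (4) with $\zeta=\phi$, together with (12). The cost of any path $A'$ from $\mu_0$ to $\mu_1'$ then equals
$$\int\ell(A')+\int\hat U(\mu_1')+\text{constant}.$$
For the competitor $A'=A-\sigma Z$, convexity gives
$$\int\ell(A')\le\int(1-\sigma)\ell(A),\qquad\int\hat U(\mu_1-\sigma_1\theta_1)\le\int\hat U(\mu_1).$$
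Let $(s,r,w)$ be the densities of Lebesgue measure and of $A$ with respect to a dominating measure $\pi$. By minimality, $\ell(s,r,w)=0$ at $\pi$-almost every point where $\sigma>0$.

At such a point, $z\mapsto\ell_z(s,r,w)$ is minimal at $z=\nabla\phi$. Differentiating in $z$ gives
$$w+sH_z(\psi,\nabla\phi)=b\,(r-s\psi),\qquad b:=-H_{rz}(\psi,\nabla\phi)\in C^1(Q).$$
Thus $\sigma Z=(\varrho,b\varrho)$, where $\varrho=\sigma(\mu-\psi)$.

Given $\zeta_1\in C^1(X)$, solve $\partial_t\zeta+b\cdot\nabla\zeta=0$ with $\zeta(\tau)=\zeta_1$. Then (10) gives $\int\zeta_1\sigma_1\,d\theta_1=0$. Hence $\sigma_1\theta_1=0$. ∎

Define
$$G_V\psi=\operatorname{div}H_z\big(\psi,\nabla(U'(\psi)+V)\big).$$

**Lemma 7.** *Let $V$ range over a compact subset of $C^2(X)$. Let $\psi$ range over a bounded subset of $C^3(X)$, with values in a fixed compact subset of $I$. Then*
$$\|(\mu_1-\psi)_+\|\le\|(\mu_0-\psi+\tau G_V\psi)_+\|+o(\tau),$$
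*uniformly in $V$, $\psi$, $\mu_0$ and $\mu_1\in J^V_\tau\mu_0$.*

*Proof.* The functions $\phi_1=U'(\psi)+V$ form a precompact subset of $C^2$, and the functions $G_V\psi$ form a precompact subset of $C^0$. Fix $\varepsilon>0$. Mollification gives smooth $g$ with
$$\|g-G_V\psi\|_\infty\le\varepsilon,\qquad\|g\|_{C^2}\le C_\varepsilon.$$
Set $\psi_t=\psi-(\tau-t)g$. For small $\tau$, the Hamiltonian $\mathcal H(t,x,z)=H_r(\psi_t(x),z)$ is uniformly bounded in $C^2$ on bounded sets of $z$.

Solve the characteristic system
$$\dot Y=-\mathcal H_z,\qquad\dot P=\mathcal H_x,\qquad(Y,P)(\tau,y)=(y,\nabla\phi_1(y)).$$
On $[0,\tau]$, the maps $Y_t-\mathrm{id}$ and $P_t-\nabla\phi_1$ are $O_\varepsilon(\tau)$ in $C^1$. So $Y_t$ is a diffeomorphism for small $\tau$. The method of characteristics gives a $C^2$ solution of (12) with $\nabla\phi(t)=P_t\circ Y_t^{-1}$.

Equicontinuity of the Hessians of $\phi_1$ implies that $\sup_t\|\nabla\phi(t)-\nabla\phi_1\|_{C^1}\to0$ uniformly. Therefore
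$$\|R\|_\infty=\|g-\operatorname{div}H_z(\psi_t,\nabla\phi)\|_\infty\le\varepsilon+o(1).$$
Lemma 6 gives the claim with error $\tau|X|(2\varepsilon+o(1))$, and $\varepsilon$ is arbitrary. ∎

## 5. Integration over ordered graphs

In Sections 5 and 6 we assume (a) or (b). We fix $\rho_0\in L^\infty(X;\bar I)$ and a *prescribed* curve $(V_t)\in C([0,T];C^2(X))$.

A family of sequences $(\mu_n^\tau)$ is *driven by* $(V_t)$ if:

* $\mu_0^\tau=\rho_0$ and $\mu^\tau_{n}\in J_\tau^{V^\tau_n}\mu^\tau_{n-1}$;
* the potentials $V_n^\tau$ lie in a fixed compact subset of $C^2$;
* $\max_{n\tau\le T}\|V_n^\tau-V_{n\tau}\|_{C^2}\to0$ as $\tau\to0$, possibly along a sequence.

Such families exist: take $V_n^\tau=V_{n\tau}$.

Extend $a$ and $f$ by zero for $\xi\notin I$. By (R),
$$f(\xi)=\int_0^\xi f_\xi,\qquad f_\xi\in L^1_{\rm loc}(\mathbb R;\mathcal B),\qquad\mathcal B:=C([0,T];C^1(X;\mathbb R^d)).$$
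For bounded $\Lambda(t,x,\xi)$ vanishing for $\xi<0$, define distributions in $(t,x,u)$ by
$$\mathcal L\Lambda=-\int_0^u\big[a\Delta\Lambda+\operatorname{div}(f_\xi\Lambda)\big]d\xi+(h\Lambda)(t,x,u),\qquad\mathcal K\Lambda=\partial_t\!\int_0^u\!\Lambda\,d\xi+\mathcal L\Lambda.$$

A *test pair* $(\Lambda,\vartheta)$ on an interval $[k_0,k_1]\subset I$ consists of:

* a smooth function $\Lambda$ on $[0,T]\times X\times\mathbb R$, nondecreasing in $\xi$, equal to $0$ for $\xi\le k_0$ and to $1$ for $\xi\ge k_1$;
* a smooth positive function $\vartheta(\xi)$ on $[k_0,k_1]$.

For $\mu=\rho+\mu^\perp$, put
$$\mathcal S_t(\mu)=\int_X\int_0^{\rho(x)}\Lambda(t,x,\xi)\,d\xi\,dx+\|\mu^\perp\|.$$

**Lemma 8.** *For every test pair and every driven family,*
$$\limsup_{\tau\to0}\sup_{t\le T}\mathcal S_t(\mu^\tau(t))\le\mathcal S_0(\rho_0)+C_0\!\int\!\vartheta+\int_0^T\!\!\int_X\max_{u\in[k_0,k_1]}\Big[\mathcal K\Lambda+\frac{a|\nabla\Lambda|^2}{\Lambda_\xi+\vartheta}\Big],\tag{13}$$
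*where $C_0=\|\rho_0\|+T|X|\sup_{t,x,\ \xi\le k_1}|h|$.*

*Proof.* Let $\Gamma=\Lambda+\int_{k_0}^\xi\vartheta$ and $\lambda_1=1+\int\vartheta$. For each $(t,x)$, $\Gamma$ is a diffeomorphism from $[k_0,k_1]$ to $[0,\lambda_1]$. Let $\lambda\mapsto\psi^\lambda(t,x)$ be its inverse, which is smooth in all variables. With $t_n=n\tau$, put
$$g^\lambda=G_{V_t}\psi^\lambda-\partial_t\psi^\lambda,\qquad\Sigma_n=\int_0^{\lambda_1}\|(\mu_n-\psi^\lambda(t_n))_+\|\,d\lambda.$$
Extend $\Gamma$ by constants in $\xi$. Then $\int(u-\psi^\lambda)_+\,d\lambda=\int_0^u\Gamma\,d\xi$. Consequently,
$$\mathcal S_{t_n}(\mu_n)\le\Sigma_n,\qquad\Sigma_0\le\mathcal S_0(\rho_0)+\|\rho_0\|\int\vartheta.\tag{14}$$

Lemma 7 gives, uniformly in $n$ and $\lambda$,
$$\|(\mu_{n+1}-\psi^\lambda(t_{n+1}))_+\|\le\|(\mu_n-\psi^\lambda(t_n)+\tau g^\lambda(t_n))_+\|+o(\tau).$$
We use the elementary inequality
$$(s+\tau g)_+\le s_++\tau g1_{s>0}+\tau|g|1_{|s|\le\tau|g|}.$$
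Since $\Gamma_\xi$ is bounded, the set $\{\lambda:|u-\psi^\lambda|\le C\tau\}$ has measure $O(\tau)$, uniformly in $(t,x,u)$. Integrating in $\lambda$ therefore yields
$$\Sigma_{n+1}\le\Sigma_n+\tau\int_X\max_{u\in[k_0,k_1]}N(t_n,x,u)\,dx+o(\tau),\qquad N:=\int1_{\psi^\lambda<u}\,g^\lambda\,d\lambda.\tag{15}$$
Here we used that $N$ is constant in $u$ on each side of $[k_0,k_1]$. The maximum is nonnegative and continuous in $(t,x)$.

It remains to compute $N$. At $\xi=\psi^\lambda$ we have $D\psi^\lambda=-D\Gamma/\Gamma_\xi$. Thus $G_{V_t}\psi^\lambda=\operatorname{div}[F(t,x,\psi^\lambda)]$ with $F=f-a\nabla\Gamma/\Gamma_\xi$. The chain rule gives
$$\begin{aligned}\Gamma_\xi g^\lambda&=\partial_t\Gamma+\operatorname{div}_x(\Gamma_\xi F)-\partial_\xi(F\cdot\nabla\Gamma)\\&=\partial_t\Lambda-a\Delta\Lambda-\operatorname{div}(f_\xi\Lambda)+\partial_\xi\Big(h\Lambda+\frac{a|\nabla\Lambda|^2}{\Lambda_\xi+\vartheta}\Big)+\vartheta h.\end{aligned}$$
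Change variables by $d\lambda=\Gamma_\xi\,d\xi$. Since $\Lambda$ and $\nabla\Lambda$ vanish at $k_0$,
$$N=\mathcal K\Lambda+\frac{a|\nabla\Lambda|^2}{\Lambda_\xi+\vartheta}+\int_{k_0}^u\vartheta h\,d\xi.$$
Now sum (15), and use (14) and the bound $|\mathcal S_t-\mathcal S_{t_n}|\le C|t-t_n|$. ∎

## 6. Identification of the limit

A *generalized solution* is a measurable function $\Lambda^0:(-\infty,T)\times X\times\mathbb R\to[0,1]$ with the following properties.

* It is nondecreasing in $\xi$. It equals $0$ for $\xi<0$ and $1$ for $\xi>K$, for some finite $K\in(0,M]$.
* It equals $1_{\xi>\rho_0(x)}$ for $t<0$.
* For almost every $t$, $\int_X\int_0^\infty(1-\Lambda^0(t))=\|\rho_0\|$.
* For every constant vector $e\in\mathbb R^d$, in distributions,
$$\partial_t\!\int_0^u\!\Lambda^0d\xi+1_{t>0}\Big[\mathcal L\Lambda^0-2\sqrt a\,e\cdot\nabla\Lambda^0-|e|^2\Lambda^0_\xi\Big]\le0.\tag{16}$$

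The inequalities (16) encode the parabolic dissipation and are linear in $\Lambda^0$.

**Lemma 9.** *If $v$ is an entropy solution, extended by $\rho_0$ for $t<0$, then $1_{\xi>v}$ is a generalized solution.*

*Proof.* Taking $\eta(v)=\pm v$ in (7) gives conservation of mass.

Let $0\le\chi\in C_c^\infty(\mathbb R)$ and $\eta(v)=\int\chi(u)(u-v)_+\,du$, so that $\eta''=\chi$. For $\Lambda^0=1_{\xi>v}$, Fubini's theorem gives
$$\int\chi\,\mathcal L\Lambda^0\,du=\Delta\!\int_v^\infty\!\eta'a+\operatorname{div}\!\int_v^\infty\!\eta'f_\xi+\int_v^\infty\!\eta''h.$$
The same expression with lower limit $0$ vanishes, because $h=0$ at $\xi=0$. Hence $\int\chi\,\mathcal K\Lambda^0\,du$ is the left side of (7).

We also have
$$\int\chi\Lambda^0_\xi\,du=\chi(v),\qquad\int\chi\sqrt a\,\nabla\Lambda^0\,du=-\chi(v)\nabla\beta(v).$$
The second identity is the Sobolev chain rule. Indeed, $\int_0^v\chi\sqrt a$ is a Lipschitz function of $\beta(v)$, with derivative $\chi(v)$ outside a countable set of values. On the preimage of that set, $\nabla\beta(v)=0$ almost everywhere.

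For $t>0$, the left side of (16) tested with $\chi$ is therefore at most $-\chi(v)|\nabla\beta(v)-e|^2\le0$. The inequality extends across $t=0$ because $v$ is continuous in $L^1$. ∎

**Lemma 10.** *For every generalized solution $\Lambda^0$ there are test pairs $(\Lambda_j,\vartheta_j)$ such that:*

1. *$\Lambda_j-\Lambda^0\to0$ in $L^1((0,T)\times X\times\mathbb R)$;*
2. *$\int_X\int_0^\infty(1-\Lambda_j(t))\to\|\rho_0\|$ uniformly in $t$;*
3. *the right side of (13) tends to zero.*

*Proof.* We regularize in $x$, then in $\xi$, then in $t$.

**Step 1: space.** Let $\Lambda^1=\omega_\delta*_x\Lambda^0$, where $\omega_\delta$ is a standard mollifier. Put
$$c_\delta=\operatorname{div}(f_\xi\Lambda^1)-\omega_\delta*\operatorname{div}(f_\xi\Lambda^0).$$
Friedrichs' commutator lemma [DL, Lemma II.1] states that, for fixed $(t,\xi)$, $c_\delta\to0$ in $L^1(X)$, with $\|c_\delta\|_{L^1(X)}\le C\|f_\xi(t,\cdot,\xi)\|_{C^1}$. Set
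$$E_\delta(t,x)=\int_0^{2K}|c_\delta|\,d\xi+\sup_{|y|\le\delta,\ u\le2K}|h(t,x-y,u)-h(t,x,u)|.$$
Dominated convergence and uniform continuity of $h$ give $\|E_\delta\|_{L^1}\to0$. For $u<2K$, the function $\Lambda^1$ satisfies (16) with right side $1_{t>0}E_\delta$. Its first two spatial derivatives are bounded by a constant $C_\delta$.

**Step 2: density.** Let $0<\varepsilon\le\min(\delta,\frac12)$. For $s\in[\varepsilon K/3,2\varepsilon K/3]$, put $\iota_s(\xi)=(1-\varepsilon)\xi+s$. These maps send $[0,K]$ into
$$[k_0,k_1]:=[\varepsilon K/3,\ K-\varepsilon K/3]\subset I.$$
Define
$$\Lambda^{(s)}=\Lambda^1\circ\iota_s^{-1},\qquad a^{(s)}=a\circ\iota_s^{-1},\qquad f^{(s)}=(1-\varepsilon)f\circ\iota_s^{-1}.$$
Multiply the inequality of Step 1 by $1-\varepsilon$, change variables, and rename $(1-\varepsilon)e$ as $e$. We find that, for $u<K$, $\Lambda^{(s)}$ satisfies the same inequality with coefficients $a^{(s)},f^{(s)}$.

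Let $\mathcal L^{(s)}$ be the corresponding operator. For $u<K$,
$$|(\mathcal L^{(s)}-\mathcal L)\Lambda^{(s)}|\le C_\delta\int_0^K\Big(|a^{(s)}-a|+\|f^{(s)}_\xi-f_\xi\|_{\mathcal B}\Big)d\xi.\tag{17}$$
Translations and dilations are continuous in $L^1$. So this bound tends to zero with $\varepsilon$, uniformly in $s$.

Let $\langle\cdot\rangle$ denote averaging in $s$ against a smooth probability density supported in the above range. Put $\Lambda^2=\langle\Lambda^{(s)}\rangle$. It is smooth in $(x,\xi)$, with derivatives bounded uniformly in $t$. It equals $0$ below $k_0$ and $1$ above $k_1$.

The vector $P=\langle(\sqrt{a^{(s)}}-\sqrt a)\nabla\Lambda^{(s)}\rangle$ satisfies
$$|P|^2\le\varpi(u):=C_\delta\big\langle|a^{(s)}(u)-a(u)|\big\rangle.$$
The function $\varpi$ is continuous on $[k_0,k_1]$, because $a$ is continuous there and the averaging density is smooth. Its integral tends to zero with $\varepsilon$.

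Fix $\varepsilon$ so that (17) is at most $\delta$ and $\int_{k_0}^{k_1}\varpi<\delta^2$. Choose a smooth $\vartheta>\varpi/\delta$ with $\int\vartheta<\delta$. Then $2e\cdot P\le|e|^2\vartheta+\delta$.

Averaging in $s$ now gives, for $k_0<u<k_1$ and all $e$,
$$\partial_t\!\int_0^u\!\Lambda^2d\xi+1_{t>0}\Big[\mathcal L\Lambda^2-2\sqrt a\,e\cdot\nabla\Lambda^2-|e|^2(\Lambda^2_\xi+\vartheta)\Big]\le1_{t>0}(E_\delta+2\delta).\tag{18}$$

**Step 3: time.** Set $V_t=V_0$ for $t<0$. Since $\min\vartheta>0$, the bracket in (18) is bounded above by a constant $C$ independent of $e$. We may therefore drop the indicator on the left, at the price of adding $C1_{t<0}$ on the right.

Let $\Lambda$ be the convolution of $\Lambda^2$ in time with a mollifier supported in $(0,\varepsilon')$. Then $(\Lambda,\vartheta)$ is a test pair.

The coefficients of $\mathcal L$ are uniformly continuous for $\xi\in[k_0,k_1]$. Hence the commutator of $\mathcal L$ with this convolution, applied to $\Lambda^2$, tends to zero uniformly as $\varepsilon'\to0$. For small $\varepsilon'$ we obtain
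$$\mathcal K\Lambda-2\sqrt a\,e\cdot\nabla\Lambda-|e|^2(\Lambda_\xi+\vartheta)\le E'(t,x),\qquad\|E'\|_{L^1}\le\|E_\delta\|_{L^1}+3\delta T|X|.$$
The left side is continuous. So for almost every $(t,x)$ the inequality holds for all $u\in[k_0,k_1]$ and all $e$. Maximizing in $e$ gives
$$\mathcal K\Lambda+\frac{a|\nabla\Lambda|^2}{\Lambda_\xi+\vartheta}\le E'.$$

**Conclusion.** The value $\Lambda(0)$ depends only on negative times. Therefore
$$\mathcal S_0(\rho_0)\le\sup_{|y|\le\delta}\|\rho_0-\rho_0(\cdot-y)\|+\varepsilon K|X|.$$
The constant $C_0$ stays bounded because $k_1\le K$. Letting $\delta\to0$ proves assertion 3.

Only Step 2 changes the mass, and by at most $\varepsilon K|X|$. This proves assertion 2. Assertion 1 holds if we also take $\varepsilon'\le\delta$. ∎

**Proposition 11.** *Every generalized solution has the form $1_{\xi>v}$, with $v\in C([0,T];L^1)$ and $v(0)=\rho_0$. Every driven family converges to this $v$ in the sense of (8).*

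*Proof.* Take the test pairs of Lemma 10, with functionals $\mathcal S^j_t$. If $\mu=\rho+\mu^\perp$ has mass $\|\rho_0\|$, then
$$\|1_{\xi>\rho}-\Lambda_j(t)\|_{L^1(X\times\mathbb R)}+\|\mu^\perp\|=2\mathcal S^j_t(\mu)+\int_X\!\int_0^\infty(1-\Lambda_j(t))-\|\rho_0\|.$$
Lemmas 8 and 10 therefore give
$$\lim_{j\to\infty}\limsup_{\tau\to0}\sup_{t\le T}\Big(\|1_{\xi>\rho^\tau(t)}-\Lambda_j(t)\|_{L^1}+\|\mu^\tau(t)^\perp\|\Big)=0.$$
By the triangle inequality, $\Lambda_j-1_{\xi>0}$ is Cauchy in $C([0,T];L^1(X\times\mathbb R))$. Thus $\Lambda^0$ has a representative continuous in time, and $1_{\xi>\rho^\tau(t)}$ converges to it uniformly in $t$. The singular parts vanish uniformly.

The claim follows because $\rho\mapsto1_{\xi>\rho}$ preserves $L^1$ distances and $L^1(X)$ is complete. ∎

## 7. Proofs of Theorem 2 and Corollary 3

**A prescribed potential.** We first construct a generalized solution.

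Choose smooth $a_j\ge1/j$ with $a_j\to a$ in $L^1_{\rm loc}$. Choose smooth $f_j$, vanishing for $\xi\notin I$, such that
$$\partial_\xi f_j\to f_\xi\ \text{ in }L^1_{\rm loc}(\mathbb R;\mathcal B),\qquad|\operatorname{div}_xf_j|\le C(1+|\xi|).$$
To obtain $f_j$, move the support of $f$ into $I$ by an affine change of $\xi$ close to the identity, and then mollify.

Let $v_j$ be the classical solution [LSU] of the uniformly parabolic equation (6) with coefficients $a_j,f_j$ and datum $\omega_{1/j}*\rho_0$. The maximum principle gives
$$0\le v_j\le K:=\min\{M,(1+\|\rho_0\|_\infty)e^{CT}\}.$$
Each $v_j$ satisfies (7), with its own coefficients and with equality. By the computation in Lemma 9, $1_{\xi>v_j}$ satisfies the corresponding inequalities (16).

The coefficients converge strongly, including $\sqrt{a_j}\to\sqrt a$ in $L^2_{\rm loc}$. So every weak-$*$ limit of $1_{\xi>v_j}$ is a generalized solution. By Proposition 11 it equals $1_{\xi>v}$, where $v$ is the limit of any driven family. Indicator functions that converge weakly to an indicator function converge strongly. Hence $v_j\to v$ in $L^1$.

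Taking $\eta(v)=v^2/2$ in (7) bounds $\nabla\beta_j(v_j)$ in $L^2$. Also $\beta_j\to\beta$ uniformly on $[0,K]$. We pass to the limit in (7), using weak lower semicontinuity for the dissipation. Thus $v$ is an entropy solution.

By Lemma 9 and Proposition 11, any other entropy solution is the limit of the same driven family, so it equals $v$. Taking $V_t=V$ proves part 1.

**Interaction.** Let $\mu_n$ minimize (2), and let $\mu'$ be any competitor of finite cost. Compare $\mu_n$ with $(1-s)\mu_n+s\mu'$ and let $s\downarrow0$. All terms except the interaction are convex. It follows that $\mu_n$ also minimizes the problem without interaction and with potential
$$V^\tau_n=V+W*\mu_n.$$

The sum of the actions of all steps is at most $\mathcal F(\rho_0)-\inf\mathcal F$, the infimum being over measures of mass $\|\rho_0\|$. By (4) and (5), optimized in $\lambda$,
$$\Big|\int\zeta\,d\big(\mu^\tau(t)-\mu^\tau(s)\big)\Big|\le C\|\nabla\zeta\|_\infty(|t-s|+\tau)^{1/q}.$$
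By Arzelà–Ascoli, a subsequence converges weakly, uniformly in time, to a weakly continuous curve $\mu(t)$.

The map $\mu\mapsto W*\mu$ is continuous from the weakly compact set of nonnegative measures of mass $\|\rho_0\|$ into $C^2$. So this subsequence is driven by $V_t=V+W*\mu(t)$. It therefore converges strongly to the entropy solution $v$ for that potential. Necessarily $v=\mu$, which proves part 2.

**Uniqueness with interaction.** Under the assumptions of part 3, let $v,\tilde v$ be entropy solutions, with potentials $V_t,\tilde V_t$. These potentials are bounded in $C^3$.

By uniqueness for prescribed potentials, $v$ and $\tilde v$ are limits of the viscous solutions above. We may use the same $a_j$ for both, and fluxes $m_j(\xi)\nabla V^j_t$ and $m_j(\xi)\nabla\tilde V^j_t$, with $m_j$ uniformly Lipschitz.

Apply Kato's inequality to the equations for $\partial_iv_j$ and for $v_j-\tilde v_j$:
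$$\frac d{dt}\|\partial_iv_j\|\le C(1+\|\nabla v_j\|),\qquad\frac d{dt}\|v_j-\tilde v_j\|\le C(1+\|\nabla v_j\|)\,\|V^j_t-\tilde V^j_t\|_{C^2}.$$
The first inequality bounds $\|\nabla v_j\|$ uniformly. In the limit, the second gives
$$\|v(t)-\tilde v(t)\|\le C\int_0^t\|W*(v-\tilde v)\|_{C^2}\,ds\le C\int_0^t\|v-\tilde v\|\,ds.$$
Gronwall's lemma proves part 3. ∎

*Proof of Corollary 3.* Choose $N>\frac12\sup|g''|$. For $r\in[0,1]$ and $z=(z_0,z')\in\mathbb R\times\mathbb R^d$, put
$$H(r,z)=\frac N2\,r(1-r)|z|^2+z_0\,g(r)\cdot z'.$$
For $z\ne0$ we have $H_{rr}<0$ and $H(0,z)=H(1,z)=0$. So $H(r,\cdot)$ is a positive definite quadratic form for $0<r<1$, and (R) holds.

Take a circle of length greater than $2NT+4$, and a smooth $V(x_0)$ with $V'=-1$ on $|x_0|\le NT+2$. By Theorem 2, the scheme converges to the entropy solution $v$ of (6). In that slab the equation reads
$$\partial_tv+\partial_{x_0}\big(Nv(1-v)\big)+\operatorname{div}_xg(v)=0.$$
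The function $u(t,x)$ is also an entropy solution there, with the same datum. The speed of propagation in $x_0$ is at most $N$. Kruzhkov's local $L^1$ estimate [Kr] gives $v=u$ for $|x_0|\le1$ and $t\le T$. ∎

## 8. Proof of Theorem 4

We use the generation and product theorems of [CL, BP] in the following form.

> Let $J_\tau$ be contractions of a closed convex subset $\mathcal D$ of a Banach space. Suppose that $(J_\tau\psi-\psi)/\tau\to G\psi$ for $\psi$ in a dense subset $\mathcal D_0$ of $\mathcal D$. Suppose also that the closure of $(\mathrm{id}-\lambda G)\mathcal D_0$ contains $\mathcal D$ for every $\lambda>0$. Then the closure of $G$ generates a contraction semigroup $S_t$ on $\mathcal D$, and $J_{t/n}^n\rho\to S_t\rho$ for every $\rho\in\mathcal D$, uniformly for bounded $t$.

Fix a finite $K\in(0,M]$ with $\rho_0\le K$. Let $\mathcal D=\{0\le\rho\le K\}\subset L^1$. Let $\mathcal D_0$ consist of the smooth functions with values in $(0,K)$. On $\mathcal D_0$, the operator of Section 4 is $G\psi=\Delta_q\Phi(\psi)$.

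**Contraction.** By Jensen's inequality, $K\in J_\tau K$. For $\rho\in\mathcal D$, Theorem 1 then gives a minimizer in $\mathcal D$. By strict convexity of $U$, every other minimizer has the same absolutely continuous part. By conservation of mass, it is the same measure. Hence $J_\tau$ is a contraction of $\mathcal D$.

**Consistency.** Let $\psi\in\mathcal D_0$. Apply Lemma 7 with starting measure $\psi$ and comparison function $\psi+\tau g$, where $g$ is smooth and uniformly close to $G\psi$. Letting $\tau\to0$ and then $g\to G\psi$ gives
$$\|(J_\tau\psi-\psi-\tau G\psi)_+\|=o(\tau).$$
The function inside has mean zero, so its full norm is $o(\tau)$.

**Range.** Let $g\in\mathcal D_0$ and $\lambda>0$. Put $c_\varepsilon(z)=(\varepsilon^2+|z|^2)^{(q-2)/2}$ and $j_\varepsilon(z)=c_\varepsilon(z)z$. Consider
$$\Phi^{-1}(u)-\lambda\operatorname{div}j_\varepsilon(\nabla u)=g.$$
The maximum principle gives $\min g\le\Phi^{-1}(u)\le\max g$. Applied to the differentiated equation, it bounds $\nabla u$ independently of $\varepsilon$. Standard quasilinear elliptic theory [GT] then provides a smooth solution.

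Testing the differentiated equation with $\partial_iu$ gives
$$\int c_\varepsilon(\nabla u)|\nabla^2u|^2\le C.$$
On bounded sets, $\nabla_zj_\varepsilon\to\nabla_zj_0$ uniformly, and $|\nabla_zj_\varepsilon-\nabla_zj_0|\le Cc_\varepsilon$. Hence $|\nabla_zj_\varepsilon-\nabla_zj_0|^2\le o(1)\,c_\varepsilon$, and so
$$\operatorname{div}(j_\varepsilon-j_0)(\nabla u)\to0\quad\text{in }L^2.$$
Thus $\psi_\varepsilon=\Phi^{-1}(u)\in\mathcal D_0$ satisfies $\psi_\varepsilon-\lambda G\psi_\varepsilon\to g$ in $L^1$. This proves the range condition.

The product theorem shows that $J_\tau^n\rho_0-S_{n\tau}\rho_0$ is uniformly small for large $n$ with $n\tau\le T$. For bounded $n$, both terms tend to $\rho_0$ as $\tau\to0$. This proves (8). ∎
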